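# A short proof of Hasanvand's theorem on modulo factors with bounded degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasanvand proved that an essentially $(3k-3)$-edge-connected bipartite graph, under a mild degree condition, has a factor whose degrees are prescribed modulo $k$ and differ by less than $k$ from half the original degrees. We give a short, self-contained proof that works for all $k\ge1$ at once. It uses the rooted induction of Thomassen and of Lovász, Thomassen, Wu and Zhang. A single move, which also preserves the degree bound, replaces the detailed analysis of a minimal counterexample.

## 1. Introduction

Throughout, $k$ is a positive integer. Graphs are finite and may have parallel edges; loops occur only in the appendix. A *factor* is a spanning subgraph. For $A\subseteq V=V(G)$, let $d(A)$ be the number of edges with exactly one end in $A$. The graph is *essentially $\lambda$-edge-connected* if $d(A)\ge\lambda$ whenever $A$ and $V\setminus A$ both have at least two vertices (see the remark in Section 4).

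**Theorem 1** (Hasanvand [1, Theorem 4.1]). *Let $G$ be a bipartite graph with bipartition $(X,Y)$, and let $f:V\to\{-1,0,\dots,k-2\}$ satisfy $\sum_{v\in X}f(v)\equiv\sum_{v\in Y}f(v)\pmod k$. Suppose that $G$ is essentially $(3k-3)$-edge-connected and that $d(v)\ge 2k-1+f(v)$ for every $v$. Then $G$ has a factor $H$ such that, for every $v$,*
$$d_H(v)\equiv f(v)\pmod k,\qquad \Big\lfloor \frac{d(v)}2\Big\rfloor-(k-1)\le d_H(v)\le\Big\lceil \frac{d(v)}2\Big\rceil+(k-1).$$
*Moreover, at any one vertex $u$, the degree $d_H(u)$ can be prescribed to be any integer satisfying these two conditions.*

The two inequalities say exactly that $|2d_H(v)-d(v)|<2k$.

### Previous results

Thomassen [7] proved that $(2k^2+k)$-edge-connected graphs have orientations with any prescribed out-degrees modulo $k$ that have the correct sum. Lovász, Thomassen, Wu and Zhang [5] lowered the connectivity to $3k-3$ for odd $k$ and $3k-2$ for even $k$. Thomassen [8] translated such orientations into factors of bipartite graphs.

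Hasanvand [2, §3.2] extended the induction of [5] to obtain the degree bound for $k\ge3$. That proof consists of seven claims and a final construction. Theorem 1 is deduced from it in [1], where $k=1$ is treated separately and $k=2$ uses Lovász's parity factor theorem. This is the simplest earlier proof of Theorem 1 that I know.

Recently Jafari [3], using a method of Alon, Bucić and Davies, showed that $k$ edge-disjoint spanning trees suffice for prescribing the residues. In particular, edge-connectivity $2k$ suffices. Naserasr [6] gave another proof of the key lemma. This result does not cover Theorem 1. For example, for $k\ge2$, Theorem 1 applies to $K_{2k-1,2k-1}$ with $f=0$, and this graph has too few edges to contain $k$ disjoint spanning trees.

### What is new

The contribution is a simpler proof; the statements are known. The pre-oriented root and the reductions in Steps 1–3 below come from [5, 7]. For $k\ge3$, Theorem 2 is the extension theorem of [2] in different notation.

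Beyond those reductions, the proof in [2] needs five further arguments:

1. an extra reduction showing that the root has degree at least $k$ (in Claim 3);
2. a second splitting-off argument that determines every non-root degree, from which the degree bound is obtained (Claim 3.A);
3. the exclusion of vertices whose demand, as defined below, equals $k$ (Claim 5);
4. an exact computation of the root's degree (in Claim 6);
5. the exchange of one arc for $k-1$ opposite arcs, followed by a new verification of the cut conditions (the final step).

None of these is needed here. When no reduction applies, we *create* a vertex of demand $k$ by adding just enough arcs from it to the root. Since $k\equiv-k\pmod{2k}$, this vertex counts as both positive and negative, so an edge at it can be removed. The cut conditions survive by monotonicity. The degree bound survives because the net out-degree of this vertex must be $\pm k$. The same argument covers $k=1$ and $k=2$.

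Changing the arcs at the root together with the demands has been used before when *applying* the extension theorem; see [1, Corollary 2.2] and [4]. Here it is used inside the induction. Demands in $\mathbb Z_{2k}$ also appear in [4].

Sections 2–4 contain the whole proof of Theorem 1 and use no outside result.

## 2. Demands and margins

In an orientation, let $\partial(v)$ be the out-degree of $v$ minus its in-degree. For $\beta:V\to\mathbb Z_{2k}$, write $\beta(A)=\sum_{v\in A}\beta(v)$. Call $\beta$ a *demand* if $\beta(V)=0$ and $\beta(v)$ has the parity of $d(v)$ for every $v$. A *solution* is an orientation with
$$\partial(v)\equiv\beta(v)\pmod{2k}\quad\text{and}\quad|\partial(v)|<2k\qquad\text{for all }v.$$

For $x\in\mathbb Z_{2k}$, let $\|x\|\in\{0,\dots,k\}$ be the least absolute value of a representative. The *margin* of $A\subseteq V$ is
$$m(A)=\frac{d(A)-\|\beta(A)\|}{2}.$$
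It is an integer, and $m(V\setminus A)=m(A)$.

To *contract* a set $A$, identify it to one vertex of demand $\beta(A)$ and delete the resulting loops. Every vertex set of the new graph has the same margin as its preimage.

To *add an arc* $u\to v$, add an edge $uv$, increase $\beta(u)$ by one, and decrease $\beta(v)$ by one. To *remove* the arc is to do the inverse. All three operations turn demands into demands.

We use three facts.

**(M1)** *If integers $i,j$ satisfy $i+j=d(A)$ and $i-j\equiv\pm\beta(A)\pmod{2k}$, then*
$$m(A)=\max_{s\in\mathbb Z}\ \min(i+sk,\ j-sk).$$
Indeed, the minimum equals $\frac12\big(d(A)-|i-j+2sk|\big)$.

**(M2)** *Suppose the edges at $z$ are oriented with $\partial(z)\equiv\beta(z)$. Then $m(z)<k$ if and only if fewer than $k$ of them point one way and fewer than $2k$ point the other way.*

Indeed, if $i$ and $j$ are the two counts, (M1) shows that $m(z)\ge k$ exactly when $\lfloor i/k\rfloor+\lfloor j/k\rfloor\ge2$.

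**(M3)** *Adding an arc raises each margin by $0$ or $1$. Removing an arc lowers each margin by $0$ or $1$.*

Indeed, an added arc with exactly one end in $A$ raises $d(A)$ by one and changes $\|\beta(A)\|$ by $\pm1$. Any other arc changes neither.

## 3. The extension theorem

**Theorem 2.** *Let $\beta$ be a demand on $G$, let $z$ be a vertex (the root), and put $W=V\setminus\{z\}$. Suppose that*

- **(R)** *$m(z)<k$;*
- **(C)** *$m(A)\ge k-1$ for every nonempty $A\subsetneq W$, with at most one exception, which must be a single vertex of demand $0$.*

*Then every orientation of the edges at $z$ with $\partial(z)\equiv\beta(z)$ extends to a solution.*

**Proof.** We use induction on the triple $\big(|V|,\ |E(G-z)|,\ d(z)\big)$, ordered lexicographically. By (R) and (M2), we have $|\partial(z)|<2k$. This gives the required bound at the root and settles the case $|W|\le1$. Assume $|W|\ge2$.

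**Step 1: a set $A\subsetneq W$ with $|A|\ge2$ and $m(A)<k$.**
Contract $A$ and apply induction. This orients all edges except those inside $A$. Next, in $G$, contract $V\setminus A$ to a new root and keep the directions just found on its edges. The new root has margin $m(A)<k$, so induction orients the edges inside $A$. Together the two orientations form a solution.

We may therefore assume that
$$m(A)\ge k\qquad\text{for all }A\subsetneq W\text{ with }|A|\ge2.\tag{$*$}$$
Consequently, after an operation that lowers margins by at most one, (C) needs to be checked only for single vertices.

**Step 2: a vertex $v\in W$ with $\beta(v)=0$.**
If (C) has an exception, take $v$ to be that vertex. Note that $d(v)$ is even.

Suppose $v$ has two distinct neighbours $x,y$. Replace two edges $xv,vy$ by one edge $xy$, keeping the direction at $z$ if $z\in\{x,y\}$. Margins drop by at most one, and $v$ is the only single vertex whose margin changes. So (R) and (C) hold, and $G-z$ has lost an edge. Apply induction and route the new arc through $v$.

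Otherwise, all edges at $v$ go to one vertex $u$; if $v$ is isolated, choose any $u\in W\setminus\{v\}$. We have $u\ne z$, since $u=z$ would give
$$m(W\setminus\{v\})=m(z)-d(v)/2<k-1,$$
contrary to (C). Contract $\{u,v\}$, apply induction, and orient half of the edges $uv$ in each direction.

We may now assume that all demands on $W$ are nonzero, so (C) has no exception. Call $v\in W$ *positive* if $\beta(v)\in\{1,\dots,k\}$ and *negative* if $\beta(v)\in\{-1,\dots,-k\}$. A vertex of demand $k$ is both, and we also regard $z$ as both. An edge is *good* if it can be directed from a positive vertex to a negative vertex, respecting the given directions at $z$.

**Step 3: a good edge.**
Direct it in this way and remove the arc. At each of its ends in $W$, both $d$ and $\|\beta\|$ drop by one, so the margin is unchanged. Hence (R) and (C) hold, by (M3) and $(*)$.

Apply induction and put the arc back. Every $v\in W$ now has $\partial(v)\equiv\beta(v)$ and $|\partial(v)|\le2k$. Equality is impossible because $\beta(v)\ne0$, so we have a solution.

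**Step 4: no good edge.**
We create one. Every nonempty $A\subsetneq W$ satisfies
$$d(A)=2m(A)+\|\beta(A)\|\ge2k-1,$$
by (C) for single vertices and by $(*)$ for larger sets. Also $d(z)\le3k-2<2(2k-1)$ by (R). Hence $G-z$ is connected.

As no edge is good, the vertices of $W$ are therefore all positive or all negative. By negating $\beta$ and reversing all directions if necessary, assume they are all positive. Then no arc enters $z$, since such an arc would be good. By (M2), fewer than $2k$ arcs leave $z$.

Take any edge $uv$ of $G-z$, and let $b\in\{1,\dots,k\}$ represent $\beta(v)$. **Add $k-b$ arcs $v\to z$.** Conditions (C) and $(*)$ persist by (M3). Condition (R) persists by (M2), since $k-b<k$.

Now $v$ has demand $k$, so the edge $uv$, directed from $u$ to $v$, is good. Removing it leaves fewer edges avoiding $z$ than $G$ had, so the argument of Step 3 gives a solution of the enlarged graph. In that solution $\partial(v)=\pm k$. Discarding the added arcs leaves
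$$\partial(v)=\pm k-(k-b)\in\{b,\ b-2k\},$$
and affects no other vertex of $W$. This is a solution for $G$. ∎

## 4. Proof of Theorem 1

We first remove the root from the statement, by the device of [1, Corollary 2.2].

**Corollary 3.** *Let $\beta$ be a demand with $m(A)\ge k-1$ for every nonempty $A\subsetneq V$. Let $t:V\to\mathbb Z$ satisfy $\sum_v|t(v)|<2k$. Then $G$ has an orientation with $\partial(v)\equiv\beta(v)\pmod{2k}$ and $|\partial(v)-t(v)|<2k$ for all $v$.*

**Proof.** Add an isolated root $z$ of demand $0$. For each $v$, add $t(v)$ arcs $z\to v$ if $t(v)>0$, and $-t(v)$ arcs $v\to z$ if $t(v)<0$. Then $m(z)\le d(z)/2<k$, and (C) holds by (M3). Apply Theorem 2 and delete $z$. ∎

Since margins are integers and $\|\beta(A)\|\le k$, every demand satisfies
$$d(A)\ge3k-3\ \Longrightarrow\ m(A)\ge k-1.\tag{$**$}$$

**Proof of Theorem 1.** Let $\sigma=1$ on $X$ and $\sigma=-1$ on $Y$, and put
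$$\beta(v)=\sigma(v)\big(2f(v)-d(v)\big)\bmod 2k.$$
This is a demand, because the degree sums over $X$ and $Y$ are equal and the sums of $f$ agree modulo $k$. By (M1),
$$m(V\setminus\{v\})=m(v)\ge\min\big(f(v)+k,\ d(v)-f(v)-k\big)\ge k-1.$$
Every other nonempty proper subset of $V$ has margin at least $k-1$ by $(**)$.

Apply Corollary 3 with $t=0$, and let $H$ consist of the edges directed from $X$ to $Y$. Then $2d_H(v)-d(v)=\sigma(v)\partial(v)$. Hence $d_H(v)\equiv f(v)\pmod k$ and $|2d_H(v)-d(v)|<2k$.

To prescribe an admissible value $d_H(u)=h$, use instead $t(u)=\sigma(u)(2h-d(u))$, with $t=0$ elsewhere. Then $\partial(u)-t(u)$ is a multiple of $2k$ of absolute value less than $2k$. So it is zero, and $d_H(u)=h$. ∎

**Remark on the definition.** In [1], essential $\lambda$-edge-connectivity is phrased by saying that the edges of any cut of size less than $\lambda$ are incident with a common vertex. This has to be read in the usual sense, with that vertex forming one side of the cut. Otherwise Theorem 1 would fail for $k=3$ on the path $x_1y_1x_2y_2$ with edge multiplicities $6,1,6$ and $f=(1,0,0,1)$. In that graph every factor has $d_H(y_1)-d_H(x_1)\in\{0,1\}$, whereas $f$ requires the residue $2$.

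## Appendix: non-bipartite graphs

This appendix is not needed for Theorem 1. It shows that Corollary 3 also gives the generalization in [1, Theorems 1.3 and 5.1]. The reduction follows [1].

Loops are now allowed. Fix a partition $(X,Y)$ of $V$ and define $\sigma$ as above. Call an edge *inner* if it lies within $X$ or within $Y$. For a set $F$ of inner edges, let $e(F)$ be the number of its edges within $X$ minus the number within $Y$.

**Theorem 4.** *Suppose that the edges between $X$ and $Y$ form a $(3k-3)$-edge-connected factor. Let $f:V\to\mathbb Z$, and suppose that some set $F$ of inner edges satisfies*
$$\sum_v\sigma(v)f(v)\equiv2e(F)\pmod k.\tag{$\dagger$}$$
*Then $G$ has a factor $H$ with $d_H(v)\equiv f(v)\pmod k$ and $-2k<2d_H(v)-d(v)\le2k$ for all $v$.*

**Proof.** For $k=1$, take the odd-numbered edges of an Euler tour in each component. If a component has vertices of odd degree, first join them to a temporary vertex and start the tour there. Now assume $k\ge2$.

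Reserve a set $R$ of $k-1$ inner edges, or all inner edges if there are fewer. Group the other inner edges into pairs $uv,vw$ with a common end for as long as possible. The leftover edges form a set $L$ of pairwise vertex-disjoint edges.

The factor $H$ will contain exactly one edge of each pair. Put all of $L$ into $H$, except loops at vertices $v$ with $2f(v)-d(v)\equiv1\pmod{2k}$. Choose the edges of $R$ that go into $H$ so that the set $F$ of inner edges of $H$ satisfies $(\dagger)$. If $R$ contains every inner edge, this is possible by hypothesis. Otherwise it is possible because the choices give $k$ consecutive values of $e(F)$.

Let $r(v)$ and $\ell(v)$ be the contributions of $R$ and $L$ to $2d_H(v)-d(v)$. Then $\sum_v|r(v)|\le2k-2$.

Form $G'$ by deleting $R\cup L$ and replacing each pair $uv,vw$ by an edge $uw$, or by nothing if $u=w$. The graph $G'$ is loopless and $(3k-3)$-edge-connected. An orientation of $G'$ determines the rest of $H$ as follows:

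- take the edges directed from $X$ to $Y$;
- for an arc $u\to w$ replacing a pair $uv,vw$, take $uv$ if the pair lies in $X$ and $vw$ if it lies in $Y$;
- for a pair with $u=w$, take either edge.

With $d$ still denoting degree in $G$, this gives $2d_H-d=\sigma\partial+r+\ell$.

Put $\beta=\sigma\cdot(2f-d-r-\ell)$. For any orientation we have $\beta-\partial=2\sigma\cdot(f-d_H)$. These numbers are even, and by $(\dagger)$ their sum is divisible by $2k$. So $\beta$, taken modulo $2k$, is a demand on $G'$.

By $(**)$, Corollary 3 applies with $t=-\sigma r$. It gives $d_H\equiv f\pmod k$ and $|2d_H-d-\ell|<2k$. This proves the required bound wherever $\ell(v)\in\{0,1\}$.

At a loop of $L$ we have $\ell(v)=\pm2$. If $\ell(v)=2$, the only possible violating value of $2d_H(v)-d(v)$ is $2k+1$. If $\ell(v)=-2$, the only ones are $-2k$ and $-2k-1$. Our rule for loops excludes each of these modulo $2k$. ∎

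Finally, take the hypotheses of [1, Theorem 1.3]: $G$ is $(6k-7)$-edge-connected, at least $k-1$ edges must be deleted to make it bipartite, and $(k-1)\sum_vf(v)$ is even. Let $(X,Y)$ be a maximum cut. It contains at least half the edges leaving any set $A$, since otherwise switching the sides of the vertices in $A$ would enlarge it. Its edges therefore form a $(3k-3)$-edge-connected factor. There are at least $k-1$ inner edges, so $e(F)$ takes every value modulo $k$, and the parity hypothesis makes $(\dagger)$ solvable. Thus Theorem 4 gives that result as well.
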